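\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Partial fractions and LPP in a half-quadrant]{Partial fractions and last passage percolation in a half-quadrant}
\author{Claude}
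\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baik, Barraquand, Corwin and Suidan on exponential last passage percolation in a half-quadrant: depending on the rate of the diagonal weights, the passage time to a diagonal point has GSE Tracy-Widom, GOE Tracy-Widom or Gaussian fluctuations. A partial fraction expansion writes its distribution function as a scalar Fredholm series, in which the boundary parameter enters through one rational factor. All three limits then follow from one estimate on a function of one variable. No Pfaffian is needed, and neither is any limit theorem for random matrices. We also recover the GUE limit away from the diagonal, by showing that there the half-space and full-space passage times differ by a bounded amount.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the phase transition for last passage percolation (LPP) in a half-quadrant, established in \cite[Theorem 1.3]{BBCS}. We treat every value of the boundary parameter. As a complement, we deduce the off-diagonal limit theorem \cite[Theorem 1.4]{BBCS}.

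\begin{definition}[Exponential LPP in a half-quadrant]\label{def:LPP}
Fix $\alpha>0$. Let $(w_{i,j})_{i\geqslant j\geqslant 1}$ be independent exponential random variables, of rate $1$ if $i>j$ and of rate $\alpha$ if $i=j$. The weight of a lattice path is the sum of the $w_{i,j}$ over its vertices. For $n\geqslant m\geqslant 1$, let $H(n,m)$ be the largest weight of an up-right path from $(1,1)$ to $(n,m)$ that stays in $\{i\geqslant j\}$.
\end{definition}

\subsection{Earlier results on half-space LPP}
Baik and Rains \cite{BR1,BR2} discovered the GSE--GOE--Gaussian transition, for random involutions and for geometric weights. Sasamoto and Imamura \cite{SI} studied the geometric model away from the diagonal. For exponential weights, Baik \cite{Ba} and Forrester and Rains \cite{FR} related $H(n,n)$ to an ensemble interpolating between the orthogonal and symplectic Laguerre ensembles. Theorems \ref{thm:diag} and \ref{thm:off} below are due to Baik, Barraquand, Corwin and Suidan \cite{BBCS}.

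\subsection{Earlier methods}
The proofs in \cite{BR2} rest on Riemann--Hilbert analysis. Those in \cite{BBCS} use Pfaffian Schur processes and the asymptotics of a $2\times2$ matrix kernel. For $\alpha>1/2$ this kernel has no limit as a function, because the points merge in pairs, and the Fredholm Pfaffian has to be resummed. Free boundary Schur measures give another Pfaffian approach to half-space models \cite{IMS}. One may also pass to spiked quaternionic Wishart matrices \cite{Fo}, whose transition is obtained from skew-orthogonal polynomials \cite{Wa} or from the stochastic Airy operator \cite{BV}.

The work closest to ours is that of Bisi and Zygouras. They derive Sasamoto's scalar determinant for $F_{\rm GOE}$ from point-to-line LPP \cite{BZ1}. In \cite[Section 8]{BZ2} they obtain the scalar determinant formula for $F_{\rm GSE}$ as a scaling limit of symmetrized LPP with zero weights on the diagonal, using identities for orthogonal characters.

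\subsection{The method of this paper}
We work with the distribution function of $H(n,n)$ and never form correlation functions, so the merging of points plays no role. Give each row its own parameter. The RSK correspondence then expresses $\PP(H(n,n)\leqslant t)$ as an integral of exponentials over a simplex. We expand this integral in partial fractions. Each coefficient is a product of two copies of the same integral at $t=\infty$, and these are known because a probability measure has mass one. By Cauchy's determinant, the resulting sum is a scalar Fredholm series. For $\alpha>1/2$ the boundary contributes only a factor $(c+z)/(c-z)$, with $c=\alpha-1/2$, and this factor tends to $1$ in the scaling limit.

The algebraic ideas have classical sources. The partial fraction argument is a continuous version of Macdonald's proof of the bounded Littlewood identity \cite[Section I.5]{Ma}. Its outcome, Lemma \ref{lem:subsets}, is the exponential counterpart of the formulas for bounded Littlewood sums in terms of orthogonal groups \cite{Ok,BR1,BZ2}. Passing from such formulas to Fredholm determinants is in the spirit of \cite{BE,Be,BZ1}. What we add is a direct derivation for all $\alpha$, in a form from which the three limits can be read off together.

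Apart from standard analysis and linear algebra, the proof of Theorem \ref{thm:diag} quotes two results. One is the RSK correspondence for symmetric matrices. The other is the Ferrari--Spohn expression \eqref{eq:FS} for the limiting distribution functions. No asymptotic result is quoted, and no lemma of \cite{BBCS} is used.

\subsection{Main results}
We write $F_{\rm GOE}$, $F_{\rm GSE}$ and $F_{\rm GUE}$ for the Tracy-Widom distribution functions, normalized as in \cite{BBCS} (see Section \ref{sec:TW}), and $\Phi$ for the standard Gaussian distribution function.

\begin{theorem}\label{thm:diag}
Let $x\in\R$.
\begin{enumerate}
\item If $\alpha>1/2$, then
$$\lim_{n\to\infty}\PP\left(\frac{H(n,n)-4n}{2^{4/3}n^{1/3}}<x\right)=F_{\rm GSE}(x).$$
\item If $\alpha=1/2$, then
$$\lim_{n\to\infty}\PP\left(\frac{H(n,n)-4n}{2^{4/3}n^{1/3}}<x\right)=F_{\rm GOE}(x).$$
\item If $\alpha<1/2$ and $\sigma=\frac{(1-2\alpha)^{1/2}}{\alpha(1-\alpha)}$, then
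$$\lim_{n\to\infty}\PP\left(\frac{H(n,n)-\frac{n}{\alpha(1-\alpha)}}{\sigma n^{1/2}}<x\right)=\Phi(x).$$
\end{enumerate}
\end{theorem}

Passage times have no atoms, so we do not distinguish between $<$ and $\leqslant$ in such probabilities.

\begin{theorem}\label{thm:off}
Let $\kappa\in(0,1)$ and $\alpha>\frac{\sqrt\kappa}{1+\sqrt\kappa}$. For every $x\in\R$,
$$\lim_{n\to\infty}\PP\left(\frac{H(n,\lfloor\kappa n\rfloor)-(1+\sqrt\kappa)^2n}{\kappa^{-1/6}(1+\sqrt\kappa)^{4/3}n^{1/3}}<x\right)=F_{\rm GUE}(x).$$
\end{theorem}

We obtain Theorem \ref{thm:off} from Theorem \ref{thm:diag} and from published results on the full-space model, including Johansson's limit theorem. Comparisons between half-space and full-space models also appear in \cite{BW,Z1,Z2}. Ours uses a Busemann function and a standard path crossing argument. We do not consider the multipoint crossover theorems, which are stated in \cite{BBCS} and proved in a companion paper.

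Theorem \ref{thm:diag} rests on the following exact formulas. The contours $\CC_d$ and the Fredholm coefficients $D_k$ are introduced in Definition \ref{def:D}.

\begin{proposition}\label{prop:exact}
Let $t>0$, and set
$$E(z)=e^{-tz}\left(\frac{1+2z}{1-2z}\right)^n.$$
\begin{enumerate}
\item If $c=\alpha-1/2>0$, then on any contour $\CC_d$ with $0<d<\min(c,1/2)$,
\begin{equation}\label{eq:exact1}
\PP(H(n,n)\leqslant t)=\sum_{k\ \mathrm{even}}D_k\Big[E(z)\frac{c+z}{c-z}\Big].
\end{equation}
\item If $\theta=1/2-\alpha\geqslant0$, then on any contour $\CC_d$ with $\theta<d<1/2$,
\begin{equation}\label{eq:exact2}
\PP(H(n,n)\leqslant t)=\sum_{k\ \mathrm{even}}D_k\Big[E(z)\frac{z-\theta}{z+\theta}\Big]-\frac1{E(\theta)}\sum_{k\ \mathrm{odd}}D_k\Big[E(z)\frac{z+\theta}{z-\theta}\Big].
\end{equation}
\end{enumerate}
\end{proposition}

\subsection*{Outline of the paper}
Section \ref{sec:fredholm} sets up the Fredholm series and writes $F_{\rm GOE}$ and $F_{\rm GSE}$ in this form. Proposition \ref{prop:exact} is proved in Section \ref{sec:exact}. Section \ref{sec:GSE} contains the steep descent estimate and the GSE limit. The GOE, Gaussian and GUE limits follow in Section \ref{sec:other}.

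\section{Fredholm determinant formulas}\label{sec:fredholm}

\subsection{Fredholm series with a Cauchy kernel}

\begin{definition}\label{def:D}
For $d>0$, let $\CC_d=\{d+re^{\pm\I\pi/3}:r\geqslant0\}$, oriented upwards. Write $\dd z=\mathrm{d}z/(2\pi\I)$. For a function $\varphi$ on $\CC_d$ such that $\|\varphi\|:=\int_{\CC_d}|\varphi(z)|\,|\dd z|<\infty$, set $D_0[\varphi]=1$ and
$$D_k[\varphi]=\frac1{k!}\int_{\CC_d^k}\det\Big[\frac1{z_i+z_j}\Big]_{i,j=1}^k\prod_{i=1}^k\varphi(z_i)\,\dd z_i.$$
\end{definition}

The entries of the determinant have modulus at most $1/(2d)$, so Hadamard's inequality gives
\begin{equation}\label{eq:hadamard}
|D_k[\varphi]|\leqslant\frac{k^{k/2}}{k!}\left(\frac{\|\varphi\|}{2d}\right)^k.
\end{equation}

\begin{lemma}\label{lem:D}
The coefficients $D_k$ have the following properties.
\begin{enumerate}
\item If $\|\varphi_n-\varphi\|\to0$ on a fixed contour, then $\sum_k|D_k[\varphi_n]-D_k[\varphi]|\to0$.
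\item For $\delta>0$, the value of $D_k[\varphi]$ on $\CC_\delta$ equals that of $D_k[\varphi(\delta\,\cdot)]$ on $\CC_1$.
\item With $K(u,v)=\int_{\CC_d}\varphi(z)e^{-z(u+v)}\dd z$, we have $\det(I\pm K)_{L^2(0,\infty)}=\sum_k(\pm1)^kD_k[\varphi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $D_k$ is a bounded multilinear form in $\varphi$, so (1) follows from \eqref{eq:hadamard} by dominated convergence. Part (2) is the substitution $z_i=\delta\zeta_i$. For (3), expand $\det[K(u_i,u_j)]_{i,j=1}^k$ over permutations $\pi$. Integrating $\prod_ie^{-z_i(u_i+u_{\pi(i)})}$ over $u\in(0,\infty)^k$ gives $\prod_i(z_i+z_{\pi^{-1}(i)})^{-1}$. Hence the $k$-th term of the Fredholm expansion of $\det(I+K)$ is $D_k[\varphi]$.
\end{proof}

\subsection{GOE and GSE Tracy-Widom distributions}\label{sec:TW}
Let $B_x$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(x+u+v)$. Then $F_{\rm GUE}(x)=\det(I-B_x^2)$, and Ferrari and Spohn \cite{FS} proved that
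\begin{equation}\label{eq:FS}
F_{\rm GOE}(x)=\det(I-B_x),\qquad F_{\rm GSE}(x)=\tfrac12\big(\det(I-B_x)+\det(I+B_x)\big).
\end{equation}
The first formula was found by Sasamoto \cite{Sa}. The function $F_{\rm GSE}(x)$ is written $F_4(x/\sqrt2)$ in \cite{FS}.

Set $\psi_x(z)=e^{z^3/3-xz}$. Since $\Ai(x)=\int_{\CC_1}\psi_x(z)\dd z$, Lemma \ref{lem:D}(3) turns \eqref{eq:FS} into
\begin{equation}\label{eq:TW}
F_{\rm GOE}(x)=\sum_{k\geqslant0}(-1)^kD_k[\psi_x],\qquad F_{\rm GSE}(x)=\sum_{k\ \mathrm{even}}D_k[\psi_x],
\end{equation}
with integration on $\CC_1$.

\begin{remark}
Conventions for $F_{\rm GSE}$ vary in the literature, so we note that \eqref{eq:TW} agrees term by term with the Fredholm Pfaffian used in \cite[Section 2]{BBCS}. In the $k$-th term of that Pfaffian, pull out the $2k$ contour integrals, integrate the real variables over $(x,\infty)$ and antisymmetrize. The result is
$$\frac1{(2k)!}\int_{\CC_1^{2k}}\Pf\Big[\frac{z_i-z_j}{z_i+z_j}\Big]^2\prod_{i=1}^{2k}\frac{\psi_x(z_i)\,\dd z_i}{2z_i},$$
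which equals $D_{2k}[\psi_x]$ by Schur's Pfaffian and Cauchy's determinant. This check is not used below.
\end{remark}

\section{Exact formulas on the diagonal}\label{sec:exact}

In this section we use inhomogeneous rates. Let $a_1,\dots,a_n$ be positive numbers and let $c>-\min_ia_i$. The weight $w_{i,j}$ has rate $a_i+a_j$ if $i>j$, and $w_{i,i}$ has rate $a_i+c$. Definition \ref{def:LPP} is the case $a_i=1/2$, $c=\alpha-1/2$.

Write $[n]=\{1,\dots,n\}$ and $a_S=\sum_{i\in S}a_i$. Until the last step we assume that the parameters are \emph{generic}: the $a_i$ are distinct, and $a_S\neq|c|$ for every nonempty $S\subset[n]$. For $S\subset[n]$, set
$$Z_S(c)=\prod_{\substack{i,j\in S\\ i<j}}\frac{a_j-a_i}{a_j+a_i}\ \prod_{i\in S}\frac1{a_i+c}.$$

\subsection{An integral over a simplex}
We use the following form of the RSK correspondence (\cite{Kn}, see also \cite[Chapter 7]{St} and \cite[Section 2]{Jo}). Symmetric $n\times n$ matrices $(m_{i,j})$ with entries in $\Z_{\geqslant0}$ are in bijection with semistandard tableaux with entries in $[n]$. The number of entries $i$ in the tableau is $\sum_jm_{i,j}$. If the tableau has shape $\lambda$, then the trace of the matrix is $\lambda_1-\lambda_2+\lambda_3-\cdots$, and $\lambda_1$ is the largest sum of the $m_{i,j}$ along an up-right path from $(1,1)$ to $(n,n)$. The next lemma is a well-known consequence, see \cite{BR1,Ba}.

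\begin{lemma}\label{lem:simplex}
For $t>0$,
\begin{equation}\label{eq:simplex}
Z_{[n]}(c)\,\PP(H(n,n)\leqslant t)=\int_{t>x_1>\dots>x_n>0}\det\big[e^{-a_ix_j}\big]_{i,j=1}^n\,e^{-c(x_1-x_2+x_3-\cdots)}\,\mathrm{d}x.
\end{equation}
\end{lemma}

\begin{proof}
Let $q_i=e^{-\varepsilon a_i}$ and $p=e^{-\varepsilon c}$. Take a symmetric matrix whose entries $m_{i,j}$, $i\geqslant j$, are independent and geometric on $\Z_{\geqslant0}$, with ratio $q_iq_j$ if $i>j$ and $pq_i$ if $i=j$. The probability of a given matrix is $C\,p^{\mathrm{trace}}\prod_iq_i^{\sum_jm_{i,j}}$, where $C=\prod_{i<j}(1-q_iq_j)\prod_i(1-pq_i)$. Summing over tableaux produces a Schur polynomial, so the shape equals $\lambda$ with probability
$$C\,p^{\lambda_1-\lambda_2+\cdots}\,s_\lambda(q_1,\dots,q_n)=\frac{C}{\prod_{i<j}(q_i-q_j)}\,p^{\lambda_1-\lambda_2+\cdots}\det\big[q_i^{\lambda_j+n-j}\big]_{i,j=1}^n.$$
As $\varepsilon\to0$, the fraction is asymptotic to $\varepsilon^n/Z_{[n]}(c)$. Thus $Z_{[n]}(c)\,\PP(\varepsilon\lambda_1\leqslant t)$ converges, as a Riemann sum in $x_j=\varepsilon\lambda_j$, to the right side of \eqref{eq:simplex}. On the other hand, the $\varepsilon m_{i,j}$ converge in law to the $w_{i,j}$. Any path can be reflected into $\{i\geqslant j\}$ without changing its weight, so $\varepsilon\lambda_1$ converges in law to $H(n,n)$.
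\end{proof}

\subsection{Partial fractions}

\begin{lemma}\label{lem:subsets}
Set $a_0=c$. For $t>0$,
\begin{equation}\label{eq:subsets}
\PP(H(n,n)\leqslant t)=\sum_{\substack{T\subset\{0,\dots,n\}\\ |T|\ \mathrm{even}}}(-1)^{|T|/2}\,e^{-ta_T}\prod_{i\in T,\ j\notin T}\frac{a_j+a_i}{a_j-a_i}.
\end{equation}
\end{lemma}

\begin{proof}
For a permutation $\pi$ of $[n]$, let $U_0=0$ and $U_l=a_{\pi(1)}+\dots+a_{\pi(l)}+c\,\one_{l\ \mathrm{odd}}$. The numbers $U_0,\dots,U_n$ are distinct, and $U_l>0$ for $l\geqslant1$. Expand the determinant in \eqref{eq:simplex} and substitute $y_l=x_l-x_{l+1}$, with $x_{n+1}=0$. This gives
\begin{equation}\label{eq:expand}
Z_{[n]}(c)\,\PP(H(n,n)\leqslant t)=\sum_\pi\sgn(\pi)\int_{y_l>0,\ \sum_l y_l<t}e^{-\sum_lU_ly_l}\,\mathrm{d}y.
\end{equation}
Letting $t\to\infty$, we find
\begin{equation}\label{eq:mass}
\sum_\pi\sgn(\pi)\prod_{l=1}^n\frac1{a_{\pi(1)}+\dots+a_{\pi(l)}+c\,\one_{l\ \mathrm{odd}}}=Z_{[n]}(c).
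\end{equation}
This holds on an open set of parameters. It is therefore an identity of rational functions, valid for every $n$.

The integral in \eqref{eq:expand}, as a function of $t$, has Laplace transform $\prod_{l=0}^n(s+U_l)^{-1}$. By partial fractions it equals
\begin{equation}\label{eq:pf}
\sum_{k=0}^n(-1)^ke^{-tU_k}\prod_{r=1}^k\frac1{U_k-U_{k-r}}\ \prod_{r=1}^{n-k}\frac1{U_{k+r}-U_k}.
\end{equation}
We now group the pairs $(\pi,k)$ according to the set $S=\{\pi(1),\dots,\pi(k)\}$. Given $S$, the permutation $\pi$ is determined by the ordering $\tau=(\pi(k),\dots,\pi(1))$ of $S$ and the ordering $\tau'=(\pi(k+1),\dots,\pi(n))$ of $S^c=[n]\setminus S$. We have
$$\sgn(\pi)=\epsilon_S\,(-1)^{k(k-1)/2}\sgn(\tau)\sgn(\tau'),\qquad\epsilon_S=(-1)^{\#\{(i,j)\in S\times S^c\,:\,i>j\}},$$
and
\begin{align*}
U_k-U_{k-r}&=a_{\tau(1)}+\dots+a_{\tau(r)}+(-1)^{k-1}c\,\one_{r\ \mathrm{odd}},\\
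U_{k+r}-U_k&=a_{\tau'(1)}+\dots+a_{\tau'(r)}+(-1)^{k}c\,\one_{r\ \mathrm{odd}}.
\end{align*}
The sums over $\tau$ and over $\tau'$ are thus both instances of \eqref{eq:mass}. With $k=|S|$, the right side of \eqref{eq:expand} becomes
$$\sum_{S\subset[n]}\epsilon_S\,(-1)^{k(k+1)/2}\,e^{-t(a_S+c\one_{k\ \mathrm{odd}})}\,Z_S\big((-1)^{k-1}c\big)\,Z_{S^c}\big((-1)^kc\big).$$
Divide by $Z_{[n]}(c)$. The factors for pairs inside $S$ or inside $S^c$ cancel, and $\epsilon_S$ reorients the remaining pairs. We obtain
\begin{equation}\label{eq:subsets2}
\PP(H(n,n)\leqslant t)=\sum_{S\subset[n]}(-1)^{k(k+1)/2}\,e^{-ta_S}\,W_S\prod_{i\in S,\ j\in S^c}\frac{a_j+a_i}{a_j-a_i},
\end{equation}
where
$$W_S=\prod_{i\in S}\frac{a_i+c}{a_i-c}\quad(k\text{ even}),\qquad W_S=e^{-ct}\prod_{j\in S^c}\frac{a_j+c}{a_j-c}\quad(k\text{ odd}).$$
This is \eqref{eq:subsets}, with $T=S$ for even $k$ and $T=S\cup\{0\}$ for odd $k$.
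\end{proof}

\subsection{From subsets to Fredholm series}

\begin{lemma}\label{lem:residues}
Let $b_1,\dots,b_N>d>0$ be distinct, let $t>0$, and set $\Psi(z)=e^{-tz}\prod_{j=1}^N\frac{b_j+z}{b_j-z}$. Let $\chi$ be bounded and holomorphic on a neighbourhood of the closed sector to the right of $\CC_d$. Then
$$D_k[\Psi\chi]=(-1)^{k(k-1)/2}\sum_{S\subset[N],\ |S|=k}\ \prod_{i\in S}e^{-tb_i}\chi(b_i)\prod_{i\in S,\ j\notin S}\frac{b_j+b_i}{b_j-b_i}.$$
\end{lemma}

\begin{proof}
Close each contour to the right, where $e^{-tz}$ decays. The poles are the $b_i$, encircled clockwise, and
$$-\operatorname*{Res}_{z=b_i}\Psi(z)=2b_i\,e^{-tb_i}\prod_{j\neq i}\frac{b_j+b_i}{b_j-b_i}.$$
The determinant vanishes when two variables coincide. So only sets $S$ of $k$ distinct poles contribute, each of them $k!$ times. Cauchy's formula reads
$$\det\Big[\frac1{b_i+b_j}\Big]_{i,j\in S}=\prod_{i\in S}\frac1{2b_i}\prod_{\substack{i,j\in S\\ i<j}}\Big(\frac{b_j-b_i}{b_j+b_i}\Big)^2.$$
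It cancels the factors $2b_i$ in the residues. It also cancels the factors with $j\in S$, leaving one sign for each pair in $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Fix $c=\alpha-1/2$ and take generic $a_i$ close to $1/2$, so that $a_i>d$. Set $E_a(z)=e^{-tz}\prod_{i=1}^n\frac{a_i+z}{a_i-z}$.

If $c>0$, apply Lemma \ref{lem:residues} to the $n+1$ numbers $c,a_1,\dots,a_n$, with $\chi=1$. For even $k$ we have $(-1)^{k(k-1)/2}=(-1)^{k/2}$. Hence \eqref{eq:subsets} is \eqref{eq:exact1} with $E_a$ in place of $E$.

If $c=-\theta\leqslant0$, we use \eqref{eq:subsets2}. Since $E_a(-\theta)=1/E_a(\theta)$,
$$W_S=\prod_{i\in S}\frac{a_i-\theta}{a_i+\theta}\quad(k\text{ even}),\qquad W_S=\frac1{E_a(\theta)}\prod_{i\in S}\frac{a_i+\theta}{a_i-\theta}\quad(k\text{ odd}).$$
Apply Lemma \ref{lem:residues} to $a_1,\dots,a_n$, with $\chi(z)=\big(\frac{z-\theta}{z+\theta}\big)^{\pm1}$. As $(-1)^{k(k+1)/2}=(-1)^k(-1)^{k(k-1)/2}$, this gives \eqref{eq:exact2} with $E_a$ in place of $E$.

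Finally let all $a_i\to1/2$. The left sides converge, because the law of $H(n,n)$ depends continuously on the rates and has no atoms. The right sides converge by Lemma \ref{lem:D}(1).
\end{proof}

\section{The GSE Tracy-Widom limit}\label{sec:GSE}

\subsection{Asymptotics of the function $E$}
The estimate in this subsection serves all three parts of Theorem \ref{thm:diag}. Set
$$\theta=\max(1/2-\alpha,0),\qquad h=\frac4{1-4\theta^2},\qquad f(z)=\log\frac{1+2z}{1-2z}-hz.$$
The function $f$ is holomorphic off the real half-lines $|z|\geqslant1/2$, and
\begin{equation}\label{eq:fprime}
f'(z)=\frac4{1-4z^2}-h=\frac{4h(z-\theta)(z+\theta)}{1-4z^2}.
\end{equation}
If $\theta=0$, then $h=4$ and $f(z)=\frac{16}3z^3+O(z^5)$, and we set $\delta=(16n)^{-1/3}$. If $\theta>0$, then
$$h=\frac1{\alpha(1-\alpha)},\qquad f'(\theta)=0,\qquad f''(\theta)=\frac{32\theta}{(1-4\theta^2)^2}=\sigma^2,$$
and we set $\delta=1/(\sigma\sqrt n)$. In every case, Theorem \ref{thm:diag} concerns $\PP(H(n,n)\leqslant t)$ at
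$$t=hn+x/\delta,$$
and from now on $t$ has this value. Then $E(z)=e^{nf(z)-xz/\delta}$, so that
\begin{equation}\label{eq:rescale}
E(\theta+\delta\zeta)=E(\theta)\,e^{g_n(\zeta)-x\zeta},\qquad g_n(\zeta):=nf(\theta+\delta\zeta)-nf(\theta).
\end{equation}

\begin{lemma}\label{lem:descent}
As $n\to\infty$, the function $e^{g_n(\zeta)-x\zeta}$ converges in $L^1(\CC_1)$. The limit is $\psi_x(\zeta)$ if $\theta=0$, and $e^{\zeta^2/2-x\zeta}$ if $\theta>0$.
\end{lemma}

\begin{proof}
By Taylor's formula, $g_n(\zeta)$ tends to $\zeta^3/3$, respectively $\zeta^2/2$, uniformly on compact sets. It remains to find a dominating function. By conjugation it is enough to consider $\zeta=1+re^{\I\pi/3}$. Write $z=\theta+\delta\zeta$, so that $g_n'(\zeta)=n\delta f'(z)$.

We first bound the argument of $f'(z)$. The point $z$ lies in the open first quadrant, so $1/(1-4z^2)$ lies in the upper half-plane. By the first expression in \eqref{eq:fprime}, so does $f'(z)$. For $r\geqslant3$, the three factors $z-\theta$, $z+\theta$ and $1/(1-4z^2)$ in the second expression have arguments in $(\pi/4,\pi/3)$, $(0,\pi/3)$ and $(0,\pi)$. Their sum lies in $(\pi/4,2\pi)$, and therefore $\arg f'(z)\in(\pi/4,\pi)$. The cosine is less than $-1/4$ on $(7\pi/12,4\pi/3)$, so
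\begin{equation}\label{eq:slope}
\frac{\mathrm{d}}{\mathrm{d}r}\Re g_n(\zeta)=\Re\big(e^{\I\pi/3}g_n'(\zeta)\big)\leqslant-\tfrac14|g_n'(\zeta)|\qquad(r\geqslant3).
\end{equation}

Next we bound the modulus. Let $s=|z-\theta|=\delta|\zeta|$. Then $|z+\theta|\geqslant\max(2\theta,s)$ and $|1-4z^2|\leqslant8(1+s^2)$. Since $h\geqslant4$,
$$|f'(z)|\geqslant\frac{2s\max(2\theta,s)}{1+s^2}.$$
The right side is at least $1$ if $s\geqslant1$, and at least $\delta|\zeta|\max(2\theta,\delta)$ if $s\leqslant1$. By the choice of $\delta$, the number $b=\inf_nn\delta^2\max(2\theta,\delta)$ is positive. Hence
$$|g_n'(\zeta)|\geqslant\min(n\delta,\,br).$$

Since $n\delta\to\infty$, there are $r_0$ and $n_0$ such that the derivative in \eqref{eq:slope} is at most $-|x|-1$ whenever $r\geqslant r_0$ and $n\geqslant n_0$. For $r\leqslant r_0$, the functions $g_n$ are uniformly bounded when $n$ is large. Thus $|e^{g_n(\zeta)-x\zeta}|\leqslant Ce^{-r}$ for all large $n$, and dominated convergence applies.
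\end{proof}

\subsection{Proof of Theorem \ref{thm:diag}(1)}
Here $\theta=0$, $E(0)=1$ and $c=\alpha-1/2>0$. For large $n$ we may take $d=\delta$ in \eqref{eq:exact1}. By Lemma \ref{lem:D}(2) and \eqref{eq:rescale},
$$\PP(H(n,n)\leqslant t)=\sum_{k\ \mathrm{even}}D_k\Big[e^{g_n(\zeta)-x\zeta}\,\frac{c+\delta\zeta}{c-\delta\zeta}\Big],$$
with integration on $\CC_1$. The fraction tends to $1$ pointwise. It is uniformly bounded once $\delta\leqslant c/2$, because then $|c-\delta\zeta|\geqslant c\sqrt3/4$ on $\CC_1$. By Lemma \ref{lem:descent}, the function in brackets tends to $\psi_x$ in $L^1(\CC_1)$. By Lemma \ref{lem:D}(1) and \eqref{eq:TW}, the sum tends to $F_{\rm GSE}(x)$.\qed

\section{The remaining regimes: GOE, Gaussian, GUE}\label{sec:other}

\subsection{GOE limit: proof of Theorem \ref{thm:diag}(2)}
Take $\theta=0$ and $d=\delta$ in \eqref{eq:exact2}. Lemmas \ref{lem:D} and \ref{lem:descent}, together with \eqref{eq:TW}, give
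$$\PP(H(n,n)\leqslant t)=\sum_{k\geqslant0}(-1)^kD_k\big[e^{g_n(\zeta)-x\zeta}\big]\xrightarrow[n\to\infty]{}\sum_{k\geqslant0}(-1)^kD_k[\psi_x]=F_{\rm GOE}(x),$$
with integration on $\CC_1$.\qed

\subsection{Gaussian limit: proof of Theorem \ref{thm:diag}(3)}
Now $\theta>0$. By \eqref{eq:fprime}, $f'<0$ on $(0,\theta)$, so $f(\theta)<0$ and
$$E(\theta)=e^{nf(\theta)-x\theta\sigma\sqrt n}\longrightarrow0.$$
Take $d=\theta+\delta$ in \eqref{eq:exact2} and write $z=\theta+\delta\zeta$ with $\zeta\in\CC_1$. On this contour,
$$\Big|\frac{z-\theta}{z+\theta}\,\mathrm{d}z\Big|\leqslant\delta\,|\mathrm{d}\zeta|,\qquad\Big|\frac{z+\theta}{z-\theta}\,\mathrm{d}z\Big|\leqslant(2\theta+\delta)\,|\mathrm{d}\zeta|.$$
By \eqref{eq:rescale} and Lemma \ref{lem:descent}, both functions in brackets in \eqref{eq:exact2} have norm $O(E(\theta))$. Since $d>\theta$, the bound \eqref{eq:hadamard} shows that the terms with $k\geqslant2$ contribute $O(E(\theta)^2)$ in total, the prefactor $1/E(\theta)$ included. Keeping the terms $k=0$ and $k=1$, we get
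$$\PP(H(n,n)\leqslant t)=1-\int_{\CC_1}e^{g_n(\zeta)-x\zeta}\,\frac{2\theta+\delta\zeta}{2\theta+2\delta\zeta}\,\frac{\dd\zeta}{\zeta}+o(1).$$
The middle factor has modulus at most $1$ and tends to $1$. By Lemma \ref{lem:descent}, the integral converges to
$$J(x)=\int_{\CC_1}e^{\zeta^2/2-x\zeta}\,\frac{\dd\zeta}\zeta.$$
We have $J(+\infty)=0$. Moving the contour to a vertical line gives $J'(x)=-e^{-x^2/2}/\sqrt{2\pi}$. Hence $J=1-\Phi$, which completes the proof of Theorem \ref{thm:diag}.\qed

\subsection{GUE limit: proof of Theorem \ref{thm:off}}
Let $(\omega_{i,j})_{i,j\geqslant1}$ be independent exponential weights of rate $1$, coupled with the half-space model by $\omega_{i,j}=w_{i,j}$ for $i>j$. Let $L(u\to v)$ be the largest $\omega$-weight of an up-right path from $u$ to $v$, and write $L(v)=L((1,1)\to v)$. We quote two sets of results on this full-space model.

\begin{enumerate}
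\item[(A)] Almost surely, $L(k,k)/k\to4$ \cite{Ro}. For each $\gamma\geqslant1$, the law of
$$\frac{L(\lfloor\gamma m\rfloor,m)-(1+\sqrt\gamma)^2m}{\gamma^{-1/6}(1+\sqrt\gamma)^{4/3}m^{1/3}}$$
converges to $F_{\rm GUE}$ as $m\to\infty$ \cite[Theorem 1.6]{Jo}.

\item[(B)] Fix $\rho\in(0,1)$. Almost surely there is an infinite up-right path $\Gamma=(\Gamma_l)_{l\geqslant0}$ starting at $(1,1)$, with asymptotic slope $\rho^2/(1-\rho)^2$, all of whose finite segments are maximizing. The Busemann limits
$$B(u)=\lim_{l\to\infty}\big[L(\Gamma_l)-L(u\to\Gamma_l)\big]$$
exist almost surely. The increments of $B$ along a row are independent exponential variables of rate $1-\rho$. Those along a column are independent exponential variables of rate $\rho$. See \cite{FP,CP}, and \cite[Sections 2 and 3]{Se} for this formulation.
\end{enumerate}

\begin{proposition}\label{prop:coupling}
Let $\kappa\in(0,1)$, $\alpha>\frac{\sqrt\kappa}{1+\sqrt\kappa}$ and $v_n=(n,\lfloor\kappa n\rfloor)$. Almost surely, $H(v_n)-L(v_n)$ stays bounded as $n\to\infty$.
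\end{proposition}

\begin{proof}
Choose $\rho$ with $\frac{\sqrt\kappa}{1+\sqrt\kappa}<\rho<\min(\alpha,1/2)$, and take $\Gamma$ and $B$ from (B). The slope of $\Gamma$ lies strictly between $\kappa$ and $1$.

Both $B(k,1)$ and $B(k,k)-B(k,1)$ are sums of $k-1$ independent exponential variables. Chernoff bounds and the Borel--Cantelli lemma therefore give $B(k,k)/k\to\frac1{\rho(1-\rho)}$ almost surely. Half-space passage times between diagonal points are stationary and superadditive, so $H(k,k)/k$ converges almost surely by Kingman's theorem \cite{Ki}. By Theorem \ref{thm:diag}, the limit is $4$ if $\alpha\geqslant1/2$ and $\frac1{\alpha(1-\alpha)}$ otherwise. This limit, like that of $L(k,k)/k$, is smaller than $\frac1{\rho(1-\rho)}$. Hence there is a finite random $K\geqslant1$ such that for every $k>K$, the point $(k,k)$ lies above $\Gamma$ and
\begin{equation}\label{eq:beats}
B(k,k)>\max\big(H(k,k),L(k,k)\big).
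\end{equation}

Take $n$ so large that $m=\lfloor\kappa n\rfloor\geqslant K$ and $v_n$ lies below $\Gamma$. For $K<k\leqslant m$, a maximizing path from $(k,k)$ to $v_n$ shares a vertex with $\Gamma$. Exchanging the two paths after that vertex gives, for all large $l$,
$$L(\Gamma_l)+L((k,k)\to v_n)\leqslant L(v_n)+L((k,k)\to\Gamma_l).$$
Letting $l\to\infty$, we obtain
\begin{equation}\label{eq:cross}
L((k,k)\to v_n)\leqslant L(v_n)-B(k,k).
\end{equation}

Let $V_k$ be the largest weight of a path from $(k+1,k)$ to $v_n$ that stays strictly below the diagonal. It is the same in both models. Splitting a path at its last diagonal vertex shows that
$$X(v_n)=\max_{1\leqslant k\leqslant m}\big[X(k,k)+V_k\big]\qquad\text{for }X=H\text{ and for }X=L.$$
Since $V_k\leqslant L((k,k)\to v_n)$, the inequalities \eqref{eq:beats} and \eqref{eq:cross} show that every term with $k>K$ is strictly smaller than $L(v_n)$, in both models. With $V=\max_{k\leqslant K}V_k$, it follows that
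$$V\leqslant L(v_n)\leqslant V+L(K,K),\qquad V\leqslant H(v_n)\leqslant\max\big(V+H(K,K),\,L(v_n)\big).$$
Thus $-L(K,K)\leqslant H(v_n)-L(v_n)\leqslant H(K,K)$ for all large $n$.
\end{proof}

To conclude, let $m=\lfloor\kappa n\rfloor$ and $\gamma=1/\kappa$. Then
$$L(\lfloor\gamma m\rfloor,m)\leqslant L(v_n)\leqslant L(\lfloor\gamma(m+1)\rfloor,m+1).$$
We have $(1+\sqrt\gamma)^2m=(1+\sqrt\kappa)^2n+O(1)$ and $\gamma^{-1/6}(1+\sqrt\gamma)^{4/3}m^{1/3}\sim\kappa^{-1/6}(1+\sqrt\kappa)^{4/3}n^{1/3}$. So by (A), the conclusion of Theorem \ref{thm:off} holds for $L(v_n)$. By Proposition \ref{prop:coupling}, it holds for $H(v_n)$.\qed

\end{document}
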